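\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cl}{\mathrm{cl}}

\numberwithin{equation}{subsection}

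\begin{document}

\title{Pure Motives and Adjoints of the Birational Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C15, 14C25; Secondary 14E05, 18A40}

\keywords{Birational Motives, Chow Motives, Griffiths Group, Numerical Equivalence,
Standard Conjectures, Unramified Motives}

\begin{abstract}
Barbieri-Viale asked whether the projection from effective pure motives to birational
motives has a right adjoint. We prove that for Chow motives it has none, for every
coefficient ring and every base field which is not algebraic over a finite field. Over the
remaining fields the adjoint exists if and only if the coefficient ring contains $\Q$ and
Beilinson's conjecture holds. For homological motives with rational coefficients, its
existence is equivalent to the standard conjecture $D$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the projection from effective pure motives to birational
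motives admits a right adjoint. Birational motives are obtained by killing the morphisms
which factor through a multiple of the Lefschetz motive. A right adjoint would attach to a
smooth projective variety an effective motive, its unramified motive, which depends only on
its function field.

The question is due to Barbieri-Viale. It was studied by Kahn and Sujatha \cite[\S 4]{KS1},
who relate it to a conjecture of Voevodsky. They point out that the answer is positive for
numerical motives with rational coefficients, and they give a counterexample with integral
coefficients. For Chow motives with rational coefficients they use Griffiths groups to obtain
a negative answer which is conditional on a nilpotence conjecture. In the triangulated setting
the adjoint exists once infinite sums are allowed \cite{HK}, \cite{KS2}. Ayoub showed, again by
means of Griffiths groups, that it does not preserve geometric motives over $\mathbb C$
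\cite{Ay}.

Our main result \ref{thm.main} is unconditional. It applies over any field, to rational
equivalence and to every adequate relation which is at least as coarse as algebraic
equivalence. It says that \emph{the right adjoint exists if and only if the coefficient ring is a
$\Q$-algebra and the relation agrees with numerical equivalence on cycles with rational
coefficients}. For Chow motives this gives a negative answer over every field which is not
algebraic over a finite field, with counterexamples of the least possible dimension
\eqref{cor.negative}. For Chow motives over finite fields, and for homological motives, we do
not decide the question with rational coefficients. We show that it is equivalent to
Beilinson's conjecture in the first case and to the standard conjecture $D$ in the second
\eqref{cor.conj}.

The argument runs as follows. If the adjoint is defined at a motive $M$, then its value is
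automatically a direct summand of $M$, orthogonal to all the multiples of the Lefschetz
motive. No idempotent has to be lifted, so no nilpotence hypothesis is needed. Iterating, we
get decompositions
\[ h(X)\cong M_{0}\oplus M_{1}(1)\oplus \cdots \oplus M_{j-1}(j-1)\oplus N(j) \]
in which the $j$-cycles of $X$ are exactly the zero-cycles of the effective motive $N$. A
numerically trivial zero-cycle is algebraically trivial, and so the same holds for all
cycles. It then remains to produce cycles for which this fails.

The paper is organized in the following way. In \S \ref{sec.orth} we prove the splitting
criterion, and in \S \ref{sec.tower} we apply it to the tower of twists of the effective
category. In \S \ref{sec.cycles} we present the cycles which obstruct the adjoint,
including an explicit one over $\F_{p}(t)$ for every prime $p$. The main theorem is proved in
\S \ref{sec.main}, together with its counterpart for left adjoints. In \S \ref{sec.inc} we show
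that, if conjecture $D$ holds, then unramified motives do exist modulo incidence equivalence.

\subsection{Definitions and Notation}

Let $k$ be a field with algebraic closure $\bar k$, and let $R\neq 0$ be a commutative ring.
A \emph{variety} is a smooth projective $k$-scheme, not necessarily connected. In particular,
a variety over a finite separable extension of $k$ is also a variety over $k$. We say that $k$
is \emph{locally finite} if it is algebraic over a finite field.

We fix a non-trivial adequate equivalence relation $\sim$ on integral cycles \cite{Ja2}, and
write $A_{j}(X)$, $A^{j}(X)$ for the groups of cycles modulo $\sim$. Algebraic and numerical
equivalence are always tested over $\bar k$. For numerical equivalence this gives the usual
notion, by a trace argument. Recall that $\sim$ implies numerical equivalence. We say that
$\sim$ is \emph{rationally numerical} if, on every variety, every numerically trivial cycle
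vanishes in $A_{\ast}(X)_{\Q}$.

Let $\cM=\cM_{\sim}(k,R)$ be the pseudo-abelian category of effective motives, with the
covariant convention. We write $h(X)$ for the motive of $X$, $\one$ for the unit, $\LL$ for
the Lefschetz motive, and $M(n)=M\otimes \LL^{n}$. For $X$, $Y$ equidimensional and $j\geq 0$:
\begin{align*}
\Hom (h(Y)(j),h(X))&=A_{\dim Y+j}(Y\times X)\otimes R,\\
\Hom (h(X),h(Y)(j))&=A_{\dim X-j}(X\times Y)\otimes R.
\end{align*}
In particular $\Hom(\LL^{j},h(X))=A_{j}(X)\otimes R$ and $\Hom(h(X),\LL^{j})=A^{j}(X)\otimes R$.
The functor $M\mapsto M(1)$ is fully faithful.

\section{Additive quotients and orthogonal subcategories} \label{sec.orth}

The results of this section are formal. Closely related statements can be found in
\cite[\S 4]{KS1}.

\subsection{The splitting criterion} \label{subsec.split}

Let $\cA$ be a pseudo-abelian category, and let $\cK$ be a full subcategory closed under finite
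sums and retracts. Let $P:\cA \rightarrow \cA/\cK$ be the quotient by the ideal of morphisms
which factor through an object of $\cK$.

\begin{defi}
Let $\cK^{\perp}$ (resp. ${}^{\perp}\cK$) be the full subcategory of the objects $M$ with
$\Hom(K,M)=0$ (resp. $\Hom(M,K)=0$) for all $K\in \cK$. We say that the right adjoint of $P$ is
\emph{defined at} $M\in \cA$ if the functor $T\mapsto \Hom_{\cA/\cK}(PT,PM)$ is representable on
$\cA$. The left adjoint is treated dually.
\end{defi}

\begin{prop} \label{prop.split}
The right (resp. left) adjoint of $P$ is defined at $M$ if and only if $M\cong M_{0}\oplus K$,
with $K\in \cK$ and $M_{0}\in \cK^{\perp}$ (resp. $M_{0}\in {}^{\perp}\cK$).
\end{prop}
\begin{proof}
Passing to the opposite category, it is enough to consider the right adjoint.

($\Leftarrow$): We have $PM\cong PM_{0}$. A morphism $T\rightarrow M_{0}$ which factors through
$\cK$ is zero, so $\Hom(T,M_{0})=\Hom(PT,PM_{0})$.

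($\Rightarrow$): Let $M_{0}$ be a representing object. Since $P$ is full, the universal element
has the form $P(\epsilon)$ for some $\epsilon :M_{0}\rightarrow M$. Thus, for every $T$, the map
\begin{equation} \label{eq.univ}
\Hom(T,M_{0})\longrightarrow \Hom(PT,PM),\qquad f\longmapsto P(\epsilon f)
\end{equation}
is bijective. Taking $T\in \cK$ shows that $M_{0}\in \cK^{\perp}$. Taking $T=M$ gives
$\eta :M\rightarrow M_{0}$ with $P(\epsilon \eta)=id$. The endomorphisms $\eta \epsilon$ and $id$ of
$M_{0}$ have the same image under \eqref{eq.univ}, so they are equal. Hence
$M\cong M_{0}\oplus K$, where $K$ is the image of the idempotent $id-\epsilon \eta$. This
idempotent is killed by $P$, so it factors through an object of $\cK$. Therefore $K$ is a retract
of that object, and $K\in \cK$.
\end{proof}

\begin{rmk} \label{rmk.retract}
On a pseudo-abelian category, a retract of a representable functor is representable. So the
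objects at which an adjoint is defined are closed under retracts.
\end{rmk}

\begin{rmk} \label{rmk.envelope}
If $P$ has a right adjoint, then $\cK^{\perp}\rightarrow \cA/\cK$ is an equivalence by
\ref{prop.split}, and so $\cA/\cK$ is pseudo-abelian. Conversely, a right adjoint of the functor
from $\cA$ to the pseudo-abelian envelope of $\cA/\cK$ restricts to a right adjoint of $P$. The
same holds for left adjoints. Thus the existence question is unchanged if $\cA/\cK$ is replaced
with its envelope.
\end{rmk}

\section{Orthogonal decompositions of effective motives} \label{sec.tower}

\subsection{The tower of twists}

For $n\geq 1$, let $\cK_{n}\subseteq \cM$ be the full subcategory of objects isomorphic to some
$N(n)$, $N\in \cM$. It is closed under retracts, because twisting is fully faithful and $\cM$ is
pseudo-abelian. We obtain a tower
\[ \cK_{1}^{\perp}\subseteq \cK_{2}^{\perp}\subseteq \cdots \subseteq \cM \]
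and projections $P_{n}:\cM \rightarrow \cM/\cK_{n}$. We call $P=P_{1}$ the \emph{birational
projection}. The Kahn--Sujatha category of birational motives is the pseudo-abelian envelope of
$\cM/\cK_{1}$; see \ref{rmk.envelope}.

\begin{lem} \label{lem.iterate}
Assume that $P$ has a right (resp. left) adjoint. Then for every $M\in \cM$ and $j\geq 1$:
\[ M\cong M_{0}\oplus M_{1}(1)\oplus \cdots \oplus M_{j-1}(j-1)\oplus N(j), \]
where $N\in \cM$ and each $M_{i}(i)$ lies in $\cK_{j}^{\perp}$ (resp. ${}^{\perp}\cK_{j}$).
\end{lem}
\begin{proof}
Apply \ref{prop.split} to get $M\cong M_{0}\oplus N_{1}(1)$, then apply it to $N_{1}$, and so on.
In the case of a right adjoint $M_{i}\in \cK_{1}^{\perp}$, and for $i<j$ we have
$\Hom(T(j),M_{i}(i))=\Hom(T(j-i),M_{i})=0$. The other case is dual.
\end{proof}

\begin{cor} \label{cor.level}
Let $n\geq 1$. Then $P_{n}$ has a right (resp. left) adjoint if and only if $P$ does.
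\end{cor}
\begin{proof}
One implication follows from \ref{lem.iterate} and \ref{prop.split}. If $P_{n}$ has a right
adjoint, then $M(n-1)\cong M'\oplus N(n)$ with $M'\in \cK_{n}^{\perp}$. Being a retract of $M(n-1)$,
the motive $M'$ has the form $M_{0}(n-1)$. Then $M_{0}\in \cK_{1}^{\perp}$ and
$M\cong M_{0}\oplus N(1)$. The other case is dual.
\end{proof}

\subsection{Reduction to zero-cycles}

\begin{defi}
Let $B$ be a commutative $R$-algebra. An integral cycle $z$ on $X$ is \emph{numerically trivial in
$B$} if $\deg (z\cdot w)$ vanishes in $B$ for every cycle $w$ of complementary dimension on
$X_{\bar k}$.
\end{defi}

\begin{prop} \label{prop.zero}
Let $X$ be a variety, $j\geq 1$, and let $z$ be a cycle on $X$ which is numerically trivial
in $B$.
\begin{enumerate}
\item \label{prop.zero.a} Let $z$ have dimension $j$. Assume that $P$ has a right adjoint, or that
$j=1$ and the right adjoint is defined at $h(X)$. Then there are a variety $Y$, a morphism
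$b:h(Y)(j)\rightarrow h(X)$ and a class $y\in A_{0}(Y)\otimes B$ such that
$z\otimes 1=b_{\ast}y$ in $A_{j}(X)\otimes B$, and $y$ has degree $0\in B$ on every connected
component of $Y_{\bar k}$.
\item \label{prop.zero.b} Let $z$ have codimension $j$, and assume that $P$ has a left adjoint.
Then $z\otimes 1=0$ in $A^{j}(X)\otimes B$.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{lem.iterate} or \ref{prop.split}, we have $h(X)\cong M'\oplus N(j)$, where
$M'\in \cK_{j}^{\perp}$ in the first case and $M'\in {}^{\perp}\cK_{j}$ in the second. Write $N$ as a
retract of some $h(Y)$. The projector onto $N(j)$ then factors as
\[ h(X)\stackrel{a}{\longrightarrow}h(Y)(j)\stackrel{b}{\longrightarrow}h(X). \]

\eqref{prop.zero.a}: Since $\Hom(\LL^{j},M')=0$, we have $z\otimes 1=b_{\ast}y$ with $y=a_{\ast}z$.
The degree of $y$ on a component $Y'$ of $Y_{\bar k}$ is $\deg (z\cdot a^{\ast}[Y'])$, which
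vanishes in $B$.

\eqref{prop.zero.b}: Since $\Hom(M',\LL^{j})=0$, we have $z\otimes 1=a^{\ast}b^{\ast}z$. The class
$b^{\ast}z\in A^{0}(Y)\otimes B$ is a locally constant function on $Y$. Its value at a point
$x\in Y(\bar k)$ is $\deg (z\cdot b_{\ast}[x])$, which vanishes in $B$.
\end{proof}

\section{The obstructing cycles} \label{sec.cycles}

\subsection{Divisors modulo a prime}

\begin{lem} \label{lem.divisor}
Let $l$ be a prime, possibly equal to the characteristic of $k$. There is a surface $X$ over $k$
with a divisor $z$ which is numerically trivial modulo $l$, but whose class is not divisible by $l$
in the group $\mathrm{Num}(X_{\bar k})$ of divisors modulo numerical equivalence.
\end{lem}
\begin{proof}
We first find an elliptic curve $E$ over the algebraic closure of the prime field, and
$\phi \in \End(E)\setminus l\,\End(E)$, such that $\mathrm{tr}(\phi \bar \psi)\in l\Z$ for all
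$\psi \in \End(E)$.

Let $l\neq \mathrm{char}\,k$. Choose an imaginary quadratic field with ring of integers
$\Z[\omega]$, in which the characteristic of $k$ splits if it is positive. There is a curve $E$ with
$\End(E)=\Z[l\omega]$; in positive characteristic see \cite[Thm. 4.2]{Wa}. Take $\phi=l\omega$.

Let $l=\mathrm{char}\,k$. Take $E$ supersingular, so that $\End(E)$ is a maximal order in a
quaternion algebra ramified at $l$. The two-sided prime ideal above $l$ is strictly larger than
$l\,\End(E)$, and its elements have trace divisible by $l$. Take $\phi$ in this ideal and outside
$l\,\End(E)$.

The lattice $\mathrm{Num}(E\times E)$ is the orthogonal sum of a hyperbolic plane and of $\End(E)$
with the form $-\mathrm{tr}(\phi \bar \psi)$. Let $z$ be a divisor in the class of $\phi$. The
surface $X=E\times E$ and the divisor $z$ are defined over a finite separable extension of $k$, and
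we regard them over $k$. Each component of $X_{\bar k}$ is a conjugate of $E\times E$, so the claim
follows.
\end{proof}

\subsection{One-cycles over global fields}

In characteristic zero we use the following theorem of Bloch \cite{Bl}, which strengthens a result
of Harris \cite{Ha}.

\begin{thm}[Bloch] \label{thm.bloch}
Let $C$ be the Fermat quartic over $\Q$, embedded in its Jacobian $J$ by a rational point. The
cycle $[C]-(-1)_{\ast}[C]$ is homologically trivial, and no non-zero multiple of it is algebraically
trivial on $J_{\overline{\Q}}$.
\end{thm}

In characteristic $p$ we give an example over $K=\F_{p}(t)$ with a complete proof. The method is
that of Griffiths \cite{Gr}, in the $\ell$-adic form due to Katz \cite{Ka}.

\subsubsection{}
Fix a prime $\ell \neq p$, and a valuation $v$ on the algebraic numbers in $\Ql$ with $v(p)=1$. For
schemes over a finite field, a bar denotes base change to $\overline{\F}_{p}$. Cohomology has
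coefficients in $\Ql$, and Frobenius means geometric Frobenius. We suppress Tate twists, so the class
of a cycle of codimension $c$ defined over $\F_{q}$ has eigenvalue $q^{c}$.

\begin{lem} \label{lem.surface}
There is a smooth projective elliptic surface $S\rightarrow \PP^{1}$ over $\F_{p}$, with a section and
with non-constant $j$-invariant, such that $H^{1}(\bar S)=H^{3}(\bar S)=0$ and Frobenius has an
eigenvalue $\beta$ on $H^{2}(\bar S)$ with $v(\beta)\geq 2$.
\end{lem}
\begin{proof}
Let $E_{0}$ be an elliptic curve over $\F_{p}$ with exactly $p$ rational points \cite[Thm. 4.1]{Wa}.
Let $E_{1}$ be an elliptic curve over $\F_{p}$ with a different $j$-invariant. Interpolating their
Weierstrass coefficients linearly, we get an elliptic curve over $\F_{p}(s)$ with non-constant
$j$-invariant and with good reduction $E_{0}$ at $s=0$. Substitute $s=(t^{p}-t)/g(t)$, where
$g\in \F_{p}[t]$ is irreducible of degree $p+1$, and let $S$ be the minimal regular model.

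The function $s$ vanishes at every point of $\PP^{1}(\F_{p})$, so $\# S(\F_{p})=p(p+1)$. An elliptic
surface over $\PP^{1}$ with a section and non-constant $j$-invariant has trivial Picard variety
\cite{Sh}, so its odd cohomology vanishes. By the trace formula, the trace of Frobenius on
$H^{2}(\bar S)$ is
\[ p(p+1)-1-p^{2}=p-1. \]
Hence some eigenvalue $\beta_{0}$ satisfies $v(\beta_{0})\leq 0$. By Poincar\'e duality,
$\beta=p^{2}/\beta_{0}$ is also an eigenvalue.
\end{proof}

\subsubsection{} \label{subsubsec.cycle}
Let $E/K$ be the generic fiber of $S$, with origin $0$. Let $i:E\rightarrow S_{K}$ be the inclusion of
the fiber over the point $t\in \PP^{1}(K)$, and let $\Gamma_{i}$ be its graph. On the threefold
$X=E\times_{K}S_{K}$ consider the one-cycle
\[ z=[\Gamma_{i}]-[E\times \{i(0)\}]-[\{0\}\times i(E)]. \]

\begin{thm} \label{thm.charp}
The cycle $z$ is homologically trivial, and no non-zero multiple of it is algebraically trivial on
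$X_{\bar K}$.
\end{thm}
\begin{proof}
Since $H^{1}(\bar S)=0$, the group $H^{2}(X_{\bar K})$ is spanned by classes pulled back from the two
factors. Both projections of $z$ are zero, so $z$ is homologically trivial.

Suppose that $Nz$ is algebraically trivial for some $N>0$. Then $Nz=\Gamma_{\ast}y$ in
$CH^{2}(X_{\bar K})$, where $y$ is a divisor of degree zero on a connected smooth projective curve
$C$, and $\Gamma \in CH^{2}(C\times X_{\bar K})$ \cite[Ex. 10.3.2]{Fu}. These data are defined over a
finite extension of $K$. We spread them out over a smooth, affine, geometrically connected curve $U$
over $\F_{q}$, $q=p^{m}$. We may assume that $U$ is finite over an open set $V\subseteq \PP^{1}$ above
which $S$ is smooth.

We obtain smooth projective families of curves $\rho :\cC \rightarrow U$ and
$\pi :\cE=S\times_{\PP^{1}}U\rightarrow U$. Let $o$ be the zero section of $\pi$, and let
$\iota :\cE \rightarrow S$ be the projection. The cycle $z$ extends to the cycle
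\[ Z=(id,\iota)_{\ast}[\cE]-(id,\iota o\pi)_{\ast}[\cE]-(o\pi,\iota)_{\ast}[\cE] \]
on $\cE \times S$. After shrinking $U$, we have $NZ=\Gamma_{\ast}y$ in $CH^{2}(\cE \times S)$, with
$y\in CH^{1}(\cC)$ and $\Gamma \in CH^{2}((\cC \times_{U}\cE)\times S)$.

Let $\xi \in H^{2}(\bar S)$ be an eigenvector for the eigenvalue $\beta$ of \ref{lem.surface}. We
compute the class
\[ Z^{\ast}\xi=pr_{\cE \ast}(\cl (Z)\cup pr_{S}^{\ast}\xi)\in H^{2}(\bar \cE) \]
in two ways.

\emph{The class is not zero.} By the definition of $Z$:
\[ Z^{\ast}\xi=\iota^{\ast}\xi-\pi^{\ast}o^{\ast}\iota^{\ast}\xi-o_{\ast}\pi_{\ast}\iota^{\ast}\xi. \]
The second term vanishes because $H^{2}(\bar U)=0$. The third vanishes because $\beta \neq p$, so that
$\xi$ is orthogonal to the class of a fiber. The map $\bar \cE \rightarrow \bar S_{V}$ is finite, flat
and surjective, hence injective on cohomology. The kernel of $H^{2}(\bar S)\rightarrow H^{2}(\bar S_{V})$
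is spanned by classes of components of fibers, and all the eigenvalues on it have valuation $1$. Thus
$Z^{\ast}\xi=\iota^{\ast}\xi \neq 0$.

\emph{The class is zero.} Integrating $\cl (\Gamma)\cup pr_{S}^{\ast}\xi$ along $\bar S$ gives a class
\[ \Theta \in H^{2}(\bar \cC \times_{\bar U}\bar \cE), \]
on which the Frobenius of $\F_{q}$ acts by $\beta^{m}$. As a relative correspondence, $\Theta$ defines a
morphism $\Theta_{\ast}:R\rho_{\ast}\Ql \rightarrow R\pi_{\ast}\Ql$ on $\bar U$. The projection formula gives
$NZ^{\ast}\xi=\Theta_{\ast}\cl (y)$.

Put $\mathcal F=R^{1}\rho_{\ast}\Ql$ and $\mathcal G=R^{1}\pi_{\ast}\Ql$. Since $\bar U$ is an affine curve
and $y$ has degree zero on the fibers, the Leray spectral sequence shows that $\cl (y)$ lies in the
subgroup $H^{1}(\bar U,\mathcal F)$ of $H^{2}(\bar \cC)$. On this subgroup, $\Theta_{\ast}$ is induced by
the map $\mathcal F \rightarrow \mathcal G$ which corresponds to the fiberwise K\"unneth component
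\[ \theta \in H^{0}(\bar U,\mathcal F \otimes \mathcal G) \]
of $\Theta$. So it suffices to prove that $\theta=0$.

Assume that $\theta \neq 0$. Since the $j$-invariant is not constant, the geometric monodromy group of
$\mathcal G$ is open in $SL_{2}(\Z_{\ell})$ \cite{Ig}. Hence $\mathcal G$ is irreducible on $\bar U$, and
$\theta :\mathcal F^{\vee}\rightarrow \mathcal G$ is surjective. Choose $u\in U(\F_{q^{r}})$ such that $\cE_{u}$ is
ordinary. The Frobenius at $u$ multiplies $\theta_{u}$ by $\beta^{mr}$. Therefore each of its eigenvalues on
$\mathcal G_{u}$ has the form $\beta^{mr}/\alpha$, where $\alpha$ is an eigenvalue on $\mathcal F_{u}$. As
$q^{r}/\alpha$ is an algebraic integer, we have $v(\alpha)\leq mr$, and so
\[ v(\beta^{mr}/\alpha)\geq 2mr-mr>0. \]
But an ordinary elliptic curve has an eigenvalue of valuation zero. Thus $\theta=0$ and
$Z^{\ast}\xi=0$, which contradicts the first computation.
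\end{proof}

\begin{cor} \label{cor.griff}
If $k$ is not locally finite, there is a threefold over $k$ with a numerically trivial one-cycle, no
non-zero multiple of which is algebraically trivial.
\end{cor}
\begin{proof}
The field $k$ contains $\Q$ or a copy of $\F_{p}(t)$. Numerical and algebraic equivalence are insensitive
to extensions of algebraically closed fields. Apply \ref{thm.bloch} or \ref{thm.charp}.
\end{proof}

\section{Adjoints of the birational projection} \label{sec.main}

\subsection{The main theorem}

\begin{thm} \label{thm.main}
Consider the following conditions on $(k,R,\sim)$:
\begin{enumerate}[\rm (a)]
\item The birational projection $P$ has a right adjoint.
\item The birational projection $P$ has a left adjoint.
\item $R$ is a $\Q$-algebra and $\sim$ is rationally numerical.
\end{enumerate}
Then {\rm (b)} and {\rm (c)} are equivalent, they imply {\rm (a)}, and {\rm (a)} implies that $R$ is a
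$\Q$-algebra. All three conditions are equivalent in each of the following cases:
\begin{enumerate}
\item \label{thm.main.1} every algebraically trivial cycle vanishes in $A_{\ast}(X)_{\Q}$, for all $X$;
\item \label{thm.main.2} $\sim$ is rational equivalence.
\end{enumerate}
The same statements hold with $P$ replaced by any $P_{n}$, $n\geq 1$.
\end{thm}
\begin{proof}
The last assertion follows from the others by \ref{cor.level}.

(c) $\Rightarrow$ (a), (b): This implication is known \cite[\S 4]{KS1}, and we recall the argument. By
Jannsen's theorem \cite{Ja1}, the category $\cM_{\sim}(k,\Q)$ is abelian semisimple. Write
$h(X)=M_{0}\oplus N(1)$, where $N(1)$ is the sum of the simple summands which lie in $\cK_{1}$. Then there are
no non-zero morphisms, in either direction, between $M_{0}$ and any $h(Y)(1)$. This persists after extending
the coefficients to $R$. By \ref{prop.split} both adjoints are defined at $h(X)$, and by \ref{rmk.retract}
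they are defined everywhere.

(a) or (b) $\Rightarrow$ $R$ is a $\Q$-algebra: Otherwise $B=R/lR$ is non-zero for some prime $l$. Take $X$ and
$z$ as in \ref{lem.divisor}. Then $z$ is numerically trivial in $B$. Since $B$ is a non-zero $\F_{l}$-algebra,
the class $z\otimes 1\in \mathrm{Num}(X_{\bar k})\otimes B$ is not zero. Under (b) this contradicts
\ref{prop.zero}\eqref{prop.zero.b}. Under (a), write $z\otimes 1=b_{\ast}y$ as in
\ref{prop.zero}\eqref{prop.zero.a}. The degrees identify the group of zero-cycles on $Y_{\bar k}$ modulo numerical
equivalence with $\Z^{\pi_{0}(Y_{\bar k})}$. So $y$ maps to zero in the tensor product of this group with $B$, and
applying $b_{\ast}$ gives a contradiction.

From now on $R$ is a $\Q$-algebra, hence faithfully flat over $\Q$. Let $z$ be a numerically trivial cycle on a
variety $X$.

(b) $\Rightarrow$ (c): If $z$ has codimension zero, then $z=0$. Otherwise apply
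\ref{prop.zero}\eqref{prop.zero.b} with $B=R$.

(a) $\Rightarrow$ (c): For a variety $Y$, let $A_{0}(Y)^{0}_{\Q}$ be the group of classes of degree zero on every
component of $Y_{\bar k}$. Such classes are represented by algebraically trivial cycles. By
\ref{prop.zero}\eqref{prop.zero.a} with $B=R$, and by flatness:
\begin{equation} \label{eq.factor}
z\otimes 1=b_{\ast}y,\qquad y\in A_{0}(Y)^{0}_{\Q}\otimes_{\Q}R.
\end{equation}
If $z$ has dimension zero, this holds trivially with $Y=X$. In case \eqref{thm.main.1} we have
$A_{0}(Y)^{0}_{\Q}=0$, and so $z$ vanishes in $A_{\ast}(X)_{\Q}$.

Consider case \eqref{thm.main.2}. If $k$ is locally finite, then the points of a Jacobian over $\bar k$ are
torsion. Thus again $A_{0}(Y)^{0}_{\Q}=0$, and we conclude as before. If $k$ is not locally finite, then
\eqref{eq.factor} shows that a non-zero multiple of every numerically trivial cycle is algebraically trivial. This
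contradicts \ref{cor.griff}, so (a) cannot hold.
\end{proof}

\subsection{Chow motives}

\begin{prop} \label{prop.surfaces}
For Chow motives with rational coefficients, the right adjoint is defined at $h(S)$ whenever $\dim S\leq 2$.
\end{prop}
\begin{proof}
By \ref{rmk.retract} we may assume that $S$ is a connected surface. The refined Chow--K\"unneth decomposition
\cite{KMP} gives $h(S)\cong M_{0}\oplus N(1)$, where $M_{0}=h_{0}(S)\oplus h_{1}(S)\oplus t_{2}(S)$. The projector $e$
onto $M_{0}$ acts as zero on $H^{0}(S_{\bar k})$, on $H^{1}(S_{\bar k})$ and on $NS(S_{\bar k})_{\Q}$.

Now $\Hom(h(Y)(1),h(S))=CH^{1}(Y\times S)_{\Q}$. By the K\"unneth formula, $id\times e$ acts as zero on the rational
N\'eron--Severi group of $(Y\times S)_{\bar k}$, and on its Picard variety up to isogeny. Being idempotent, it acts
as zero on $CH^{1}(Y\times S)_{\Q}$. Hence $M_{0}\in \cK_{1}^{\perp}$, and \ref{prop.split} applies.
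\end{proof}

\begin{cor} \label{cor.negative}
Let $k$ be a field which is not locally finite. For every coefficient ring $R$, the projection from effective
Chow motives to birational Chow motives has neither a right nor a left adjoint.

For $R=\Q$, the right adjoint is not defined at the Jacobian of the Fermat quartic if $\mathrm{char}\,k=0$, and it
is not defined at the threefold of \ref{subsubsec.cycle} if $\mathrm{char}\,k=p$. Three is the least dimension in
which it can fail to be defined.
\end{cor}
\begin{proof}
By \ref{cor.griff}, condition (c) of \ref{thm.main} fails, which proves the first claim. For a one-cycle on $X$,
the identity \eqref{eq.factor} only requires the adjoint to be defined at $h(X)$. So the second claim follows from
\ref{thm.bloch} and \ref{thm.charp}. The last one is \ref{prop.surfaces}.
\end{proof}

\begin{rmk}
The threefold of \ref{subsubsec.cycle} is the product of a curve and a surface. Thus the motives at which the right
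adjoint is defined are not closed under tensor products.
\end{rmk}

\section{Towards unramified motives} \label{sec.inc}

In this section $R=\Q$.

\subsection{Three conjectures}

\begin{cor} \label{cor.conj}
The existence of a right adjoint of $P$ is equivalent:
\begin{enumerate}
\item for rational equivalence over a locally finite field, to Beilinson's conjecture \cite{Be} that rational and
numerical equivalence agree with rational coefficients;
\item for homological equivalence with respect to a Weil cohomology, to the standard conjecture $D$ that
homological and numerical equivalence agree;
\item for smash-nilpotence equivalence, to Voevodsky's conjecture \cite{Vo} that numerically trivial cycles are
smash-nilpotent.
\end{enumerate}
In each case the conjecture is understood for all varieties over $k$.
\end{cor}
\begin{proof}
Apply \ref{thm.main}. For the last item, recall that algebraically trivial cycles are smash-nilpotent \cite{Vo},
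\cite{Vs}.
\end{proof}

\subsection{Incidence equivalence}

It is natural to ask whether (a) implies (c) in \ref{thm.main} for every adequate relation. We show that this fails
if conjecture $D$ holds. We use a variant of Griffiths' incidence equivalence, defined on all cycles.

\begin{defi}
A cycle $z\in CH_{j}(X)_{\Q}$ is \emph{incidence trivial} if $\Gamma_{\ast}z=0$ in $CH_{0}(C)_{\Q}$, for every smooth
projective curve $C$ and every $\Gamma \in CH^{j+1}(X\times C)_{\Q}$.
\end{defi}

This condition is stable under correspondences, so it defines an adequate relation \cite{Ja2}. In the rigid category
of Chow motives, a morphism $f:M\rightarrow M'$ is incidence trivial if and only if its adjoint
$\one \rightarrow M^{\vee}\otimes M'$ is killed by every morphism to the motive of a curve.

If $k$ is not locally finite, then some elliptic curve over $k$ has a point of infinite order. Hence incidence
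equivalence is not rationally numerical over such a field.

\begin{lem} \label{lem.product}
Let $z:\one \rightarrow M$ and $g:M\rightarrow h(C)$ be morphisms of Chow motives, where $C$ is a curve. If both are
trivial in $\ell$-adic cohomology, $\ell \neq \mathrm{char}\,k$, then $gz=0$.
\end{lem}
\begin{proof}
We may assume that $k$ is finitely generated. The $\ell$-adic Abel--Jacobi map is compatible with correspondences
\cite[\S 9]{Ja3}. So the Abel--Jacobi class of $gz$ is the image of that of $z$ under the map induced by the
realization of $g$, and it vanishes. For divisors of degree zero on $C$, the Abel--Jacobi map is the Kummer map of the
Jacobian. It is injective up to torsion, by the Mordell--Weil--Lang--N\'eron theorem.
\end{proof}

\begin{prop}
Assume the standard conjecture $D$ for $\ell$-adic cohomology over $k$. Then the birational projection for motives
modulo incidence equivalence has a right adjoint.
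\end{prop}
\begin{proof}
By $D$, Lemma \ref{lem.product} applies to numerically trivial morphisms. Let $f:M\rightarrow M'$ and
$f':M'\rightarrow M''$ be numerically trivial. The adjoint of $f'f$ is the composite
\[ \one \longrightarrow M^{\vee}\otimes M'\longrightarrow M^{\vee}\otimes M'' \]
of two numerically trivial morphisms, so $f'f$ is incidence trivial. Thus the numerically trivial morphisms form an
ideal of square zero modulo incidence equivalence, and idempotents lift.

Decompose the numerical motive of $X$ as in the proof of \ref{thm.main}, and lift this to $h(X)=M_{0}\oplus M_{1}$
modulo incidence equivalence. Numerically, $M_{1}$ is a retract of some $h(Y)(1)$. An endomorphism of $M_{1}$ which is
numerically the identity is invertible, so $M_{1}\in \cK_{1}$.

By \ref{prop.split} and \ref{rmk.retract}, it remains to show that $M_{0}\in \cK_{1}^{\perp}$. Let $e$ be a Chow
correspondence which represents the projector onto $M_{0}$. Let $T=h(Y)(1)$ for a variety $Y$, and let
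$f:T\rightarrow h(X)$ be a morphism of Chow motives with $ef-f$ incidence trivial. We must show that $f$ is incidence
trivial. Let $z:\one \rightarrow T^{\vee}\otimes h(X)$ be its adjoint, and let $g:T^{\vee}\otimes h(X)\rightarrow h(C)$ be
any morphism. Then
\[ gz=g(id\otimes e)z. \]
Numerically there are no non-zero morphisms between $M_{0}$ and the objects of $\cK_{1}$, in either direction. Hence
$z$ is numerically trivial. So is $g(id\otimes e)$, because its adjoint $h(X)\rightarrow T\otimes h(C)$ factors
numerically through $M_{0}$, and $T\otimes h(C)\in \cK_{1}$. By \ref{lem.product}, $gz=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay}
J.~Ayoub.
\newblock Appendix to A.~Huber, Slice filtration on motives and the Hodge conjecture.
\newblock {\em Math. Nachr.}, 281:1764--1776, 2008.

\bibitem{Be}
A.~A. Beilinson.
\newblock Height pairing between algebraic cycles.
\newblock In {\em $K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, pages 1--25. Springer, 1987.

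\bibitem{Bl}
S.~Bloch.
\newblock Algebraic cycles and values of $L$-functions.
\newblock {\em J. Reine Angew. Math.}, 350:94--108, 1984.

\bibitem{Fu}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, second edition, 1998.

\bibitem{Gr}
P.~A. Griffiths.
\newblock On the periods of certain rational integrals. I, II.
\newblock {\em Ann. of Math.}, 90:460--541, 1969.

\bibitem{Ha}
B.~Harris.
\newblock Homological versus algebraic equivalence in a Jacobian.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 80:1157--1158, 1983.

\bibitem{HK}
A.~Huber and B.~Kahn.
\newblock The slice filtration and mixed Tate motives.
\newblock {\em Compos. Math.}, 142:907--936, 2006.

\bibitem{Ig}
J.~Igusa.
\newblock Fibre systems of Jacobian varieties. III. Fibre systems of elliptic curves.
\newblock {\em Amer. J. Math.}, 81:453--476, 1959.

\bibitem{Ja3}
U.~Jannsen.
\newblock {\em Mixed motives and algebraic $K$-theory}.
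\newblock Lecture Notes in Math. 1400. Springer, 1990.

\bibitem{Ja1}
U.~Jannsen.
\newblock Motives, numerical equivalence, and semi-simplicity.
\newblock {\em Invent. Math.}, 107:447--452, 1992.

\bibitem{Ja2}
U.~Jannsen.
\newblock Equivalence relations on algebraic cycles.
\newblock In {\em The arithmetic and geometry of algebraic cycles (Banff, 1998)}, pages 225--260. Kluwer, 2000.

\bibitem{KMP}
B.~Kahn, J.~P. Murre, and C.~Pedrini.
\newblock On the transcendental part of the motive of a surface.
\newblock In {\em Algebraic cycles and motives, Vol. 2}, London Math. Soc. Lecture Note Ser. 344, pages 143--202.
Cambridge Univ. Press, 2007.

\bibitem{KS1}
B.~Kahn and R.~Sujatha.
\newblock Birational motives, I: Pure birational motives.
\newblock {\em Ann. K-Theory}, 1:379--440, 2016.

\bibitem{KS2}
B.~Kahn and R.~Sujatha.
\newblock Birational motives, II: Triangulated birational motives.
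\newblock {\em Int. Math. Res. Not.}, (22):6778--6831, 2017.

\bibitem{Ka}
N.~M. Katz.
\newblock Le th\'eor\`eme de Griffiths.
\newblock Expos\'e XX in {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340.
Springer, 1973.

\bibitem{Sh}
T.~Shioda.
\newblock On the Mordell--Weil lattices.
\newblock {\em Comment. Math. Univ. St. Pauli}, 39:211--240, 1990.

\bibitem{Vo}
V.~Voevodsky.
\newblock A nilpotence theorem for cycles algebraically equivalent to zero.
\newblock {\em Int. Math. Res. Not.}, (4):187--198, 1995.

\bibitem{Vs}
C.~Voisin.
\newblock Remarks on zero-cycles of self-products of varieties.
\newblock In {\em Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, pages 265--285. Dekker, 1996.

\bibitem{Wa}
W.~C. Waterhouse.
\newblock Abelian varieties over finite fields.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:521--560, 1969.

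\end{thebibliography}

\end{document}
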